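\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newenvironment{defn}{\subsection{}\textbf{Definition.}\em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\smallskip}
\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\smallskip}
\newenvironment{rem}{\subsection{}\textbf{Remark.}}{\smallskip}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\KH}{\mathcal K(\mathcal H)}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fP}{{\mathfrak P}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Limits of commutators and of differences of idempotents]
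{A short proof of the Marcoux--Radjavi--Zhang theorem on limits of
commutators and of differences of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcoux, Radjavi and Zhang determined which matrices, and which compact
operators, are norm-limits of commutators or of differences of two
idempotents. We give a short proof which treats matrices and compact
operators together, and which uses neither the Jordan form nor the
classification of the commutators and differences themselves. Necessity
follows from two trace relations, and sufficiency from a single perturbation
of a triangular matrix. We also give a direct proof of their companion
theorem for orthogonal projections.
\end{abstract}

\keywords{idempotents, projections, commutators, differences, trace, norm-closure}
\subjclass[2010]{Primary: 47B47. Secondary: 47A58}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
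\section{Introduction}

\subsection{}
Throughout, $\cH$ is a complex Hilbert space of any dimension, $\BH$ is the
algebra of bounded operators on $\cH$, and $\KH$ is the ideal of compact
operators. Statements about $\KH$ therefore include statements about all
square matrices. The symbols $\sim$ and $\simeq$ stand for
\textbf{similarity} and \textbf{unitary equivalence}, and $\simeq_a$ stands
for \textbf{approximate unitary equivalence}: $A\simeq_a B$ if
$B=\lim_n U_n^*AU_n$ for some unitary operators $U_n$. All limits and closures
are taken in norm. The \textbf{rank} of an operator is the Hilbert dimension
of the closure of its range, and $\nul T:=\dim\ker T$.

\subsection{Notation}
Let $\fE$ be the set of idempotents in $\BH$, and let $\fP$ be the set of
orthogonal projections. With $[E,F]:=EF-FE$, put
\[
\fC_\fE:=\{[E,F]:E,F\in\fE\},\qquad \fE-\fE:=\{E-F:E,F\in\fE\},
\]
and define $\fC_\fP$ and $\fP-\fP$ in the same way.

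\subsection{}
The matrices in $\fC_\fE$ were classified by Drnov\v{s}ek, Radjavi and
Rosenthal~\cite{DRR}, and those in $\fE-\fE$ by Hartwig and
Putcha~\cite{HPdiff}. Both answers depend on the sizes of the Jordan blocks.
Marcoux, Radjavi and Zhang~\cite{MRZ} showed that very little of this
dependence survives in the closures.

\begin{defn}\label{def:bal}
For $K\in\KH$ and $\alpha\ne0$, let $\mu(\alpha)$ be the algebraic
multiplicity of $\alpha$ as an eigenvalue of $K$, with $\mu(\alpha)=0$ if
$\alpha\notin\sigma(K)$, and let
\[
\delta(\alpha):=\mu(\alpha)-\mu(-\alpha).
\]
The operator $K$ is \textbf{balanced} if $\delta(\alpha)=0$ for all
$\alpha\neq0$.
\end{defn}

\begin{thm}\label{thm:main} \emph{\textbf{[Marcoux, Radjavi and Zhang.]}}
Let $K\in\KH$.
\begin{enumerate}
\item[(a)] $K\in\clos(\fC_\fE)$ if and only if $K$ is balanced.
\item[(b)] $K\in\clos(\fE-\fE)$ if and only if $\delta(\alpha)=0$ for all
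$\alpha\notin\{-1,0,1\}$ and
\[
-\nul(K+I)\le\delta(1)\le\nul(K-I).
\]
\end{enumerate}
\end{thm}

The closures are taken in $\BH$, so the approximants need not be compact. The
statement collects Theorem~3.5, Proposition~3.9, Theorem~3.12, Corollary~4.7
and Theorem~4.14 of~\cite{MRZ}, numbered as in the arXiv version.
Remark~\ref{rem:compare} compares the formulations.

\subsection{}
The proof in~\cite{MRZ} draws on \cite{DRR} and \cite{HPdiff}, and settles the
case of matrices first. It handles the eigenvalues $\pm1$ by a construction
with Jordan blocks. Compact operators then require an infinite triangular
form and Rosenblum's theorem in one direction, and a decomposition of the
spectrum into annuli and discs in the other. Later work on these sets, such as
\cite{MRZ2,Drn,Aou}, concerns other questions, and we know of no other proof
of Theorem~\ref{thm:main}.

Our aim is to remove all of these steps. For necessity, we observe that the
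conditions in (b) are just the relations
\[
\tr T^3=\tr T,\qquad \rank(I-T)\le\tr(I-T),
\]
applied on a finite-dimensional Riesz subspace of $T^2$. These relations are
easy for a difference of idempotents, and they pass to limits. For
sufficiency, we reduce to finite rank and take a triangular form whose
\emph{first} basis vectors are the eigenvectors supplied by (b). Changing the
rest of the diagonal leaves these eigenvectors intact, so one perturbation
serves for both (a) and (b).

Several ingredients are borrowed. The first trace relation goes back to
Avron, Seiler and Simon~\cite{ASS}, and its use on a Riesz subspace of $T^2$
is closest to Kalton's note~\cite{Kal}. The second is the easy half of the
description of sums of idempotent matrices in~\cite{HPsum,Wu}. Perturbing the
diagonal of a triangular matrix is the method used in \cite[3.5 and 4.1]{MRZ}
for balanced matrices and for quasinilpotent compact operators.

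Sections~\ref{sec:elem} and~\ref{sec:main} contain the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:proj} deals with the remaining
closure theorems of~\cite{MRZ}, which concern $\fC_\fP$ and $\fP-\fP$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary facts}\label{sec:elem}

\subsection{}\label{facts}
Besides Schur triangularisation of matrices, we use the following textbook
facts; see \cite[Chapter~VII]{Con} and \cite[Chapter~1]{Her} for the spectral
theory.
\begin{enumerate}
\item[(F1)] A compact operator is a limit of finite-rank operators, and its
non-zero spectrum consists of isolated eigenvalues of finite algebraic
multiplicity. For a compact $2\times2$ block triangular operator, each such
multiplicity is the sum of those for the two diagonal blocks.
\item[(F2)] Suppose that $X_n\to X$. An open set containing $\sigma(X)$
contains $\sigma(X_n)$ for large $n$. If a circle $\Gamma$ misses $\sigma(X)$,
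then the Riesz idempotents $\frac1{2\pi i}\int_\Gamma(zI-X_n)^{-1}\,dz$
converge to the corresponding idempotent for $X$, and eventually have the same
rank as it.
\item[(F3)] For each cardinal $\kappa$, the operators of rank at most $\kappa$
form a closed set. If $\kappa$ is finite, the trace is continuous on this set,
since $|\tr(X-Y)|\le2\kappa\|X-Y\|$ there.
\end{enumerate}
Infinite $\kappa$ occurs only in Section~\ref{sec:proj}. In that case (F3)
holds because the range of $\lim_nX_n$ lies in the closed span of the ranges
of the $X_n$.

The first lemma is a special case of results in \cite{DRR,HPdiff}. The formula
for the difference is taken from \cite[Lemma~3.7]{MRZ}.

\begin{lem}\label{lem:two}
For every $\beta\in\mathbb C$, the matrix $\diag(\beta,-\beta)$ is both a
difference and a commutator of two idempotent matrices.
\end{lem}

\begin{proof}
Choose $\gamma\in\mathbb C$ with $\gamma(1-\gamma)=-\beta^2$. Then
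\[
\diag(\beta,-\beta)\sim
\begin{bmatrix}0&\beta\\ \beta&0\end{bmatrix}
=\begin{bmatrix}1&\beta\\0&0\end{bmatrix}
-\begin{bmatrix}1&0\\-\beta&0\end{bmatrix}
=\left[\begin{bmatrix}1&0\\0&0\end{bmatrix},
\begin{bmatrix}\gamma&\beta\\-\beta&1-\gamma\end{bmatrix}\right].
\]
The last four matrices have trace $1$ and determinant $0$, so they are
idempotent.
\end{proof}

\begin{lem}\label{lem:trace}
Let $T\in\BH$, and let $R$ be a finite-rank Riesz idempotent of $T^2$.
\begin{enumerate}
\item[(a)] If $T\in\fC_\fE$, or more generally if $T\sim-T$, then
$\tr(TR)=0$.
\item[(b)] If $T\in\fE-\fE$, then
\[
\tr(T^3R)=\tr(TR)\quad\text{and}\quad\rank((I-T)R)\le\tr((I-T)R).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Every operator which commutes with $T^2$ commutes with $R$.

(a) Suppose that $W^{-1}TW=-T$. (If $T=[E,F]$ with $E,F\in\fE$, take
$W=2E-I$.) Then $W$ commutes with $T^2$, so $W^{-1}(TR)W=-TR$ and
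$\tr(TR)=0$.

(b) Let $T=E-F$ with $E,F\in\fE$. Multiplying out gives
\[
ET^2=E-EFE=T^2E,\qquad FT^2=F-FEF=T^2F.
\]
Thus $E$ and $F$ commute with $R$, and subtraction gives $T^3=T-EFE+FEF$.
Since $\tr(EFER)=\tr(FER)=\tr(FEFR)$, the equality follows. The inequality
holds because $(I-T)R=(I-E)R+FR$ is a sum of two finite-rank idempotents, and
the rank of each equals its trace.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrices and compact operators}\label{sec:main}

\begin{prop}\label{prop:nec}
The conditions in Theorem~\ref{thm:main} are necessary.
\end{prop}

\begin{proof}
Let $K=\lim_nT_n$ and fix $\alpha\ne0$. Take a closed disc centred at
$\alpha^2$ which misses $\sigma(K^2)\setminus\{\alpha^2\}$. Let $R$ and, for
large $n$, $R_n$ be the Riesz idempotents of $K^2$ and $T_n^2$ for this disc.
The range of $R$ is the direct sum of the generalised eigenspaces of $K$ at
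$\alpha$ and $-\alpha$. By (F2) and (F3), for every polynomial $p$ we have
$p(T_n)R_n\to p(K)R$ and
\[
\lim_n\tr(p(T_n)R_n)=\tr(p(K)R)=p(\alpha)\mu(\alpha)+p(-\alpha)\mu(-\alpha).
\]

If every $T_n$ lies in $\fC_\fE$, then Lemma~\ref{lem:trace}(a) gives
$\alpha\,\delta(\alpha)=0$. Hence $K$ is balanced.

If every $T_n$ lies in $\fE-\fE$, then the equality in
Lemma~\ref{lem:trace}(b) gives $(\alpha^3-\alpha)\,\delta(\alpha)=0$, so
$\delta(\alpha)=0$ unless $\alpha=\pm1$. The inequality also passes to the
limit, by (F3), and for $\alpha=1$ it reads
\[
\mu(1)+\mu(-1)-\nul(K-I)=\rank((I-K)R)\le\tr((I-K)R)=2\mu(-1).
\]
That is, $\delta(1)\le\nul(K-I)$. Applying this to $-K\in\clos(\fE-\fE)$
gives $-\delta(1)\le\nul(K+I)$.
\end{proof}

\begin{prop}\label{prop:suff}
Let $K\in\KH$. Suppose that $\delta(\alpha)=0$ for all
$\alpha\notin\{-1,0,1\}$, and that $r:=\delta(1)$ satisfies
$0\le r\le\nul(K-I)$. Then $K$ is a limit of operators, each similar to one of
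the form
\begin{equation}\label{eq:model}
I_r\oplus\diag(\beta_1,-\beta_1)\oplus\dots\oplus
\diag(\beta_k,-\beta_k)\oplus0,
\end{equation}
where any of the summands may be absent.
\end{prop}

\begin{proof}
Let $0<\varepsilon<1$, and let $\cM$ be the finite-dimensional span of the
generalised eigenspaces of $K$ for the eigenvalues of modulus at least
$\varepsilon$. Relative to $\cH=\cM\oplus\cM^\perp$, write
\[
K=\begin{bmatrix}A&X\\0&Q\end{bmatrix}.
\]
By (F1), $\sigma(Q)$ lies in the disc $\{|z|<\varepsilon\}$. By (F1) and (F2),
we may replace $Q$ by a nearby finite-rank operator with spectrum in the same
disc. This gives a finite-rank operator $L$ with $\|K-L\|<\varepsilon$. It
agrees with $K$ on $\cM\supseteq\ker(K-I)$, and it has the same eigenvalues of
modulus at least $\varepsilon$ as $K$, with the same multiplicities.

Write $L=L_0\oplus0$, where $L_0$ acts on the finite-dimensional space
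$\ran L+\ran L^*$. This space contains $r$ orthonormal vectors fixed by $L$.
By Schur's theorem, they extend to an orthonormal basis in which
\[
L_0=\begin{bmatrix}I_r&Y\\0&B\end{bmatrix},\qquad B\text{ upper triangular}.
\]
By hypothesis, the diagonal entries of $B$ of modulus at least $\varepsilon$
fall into pairs of opposite numbers. Replace the other diagonal entries by
$0$. The whole diagonal now falls into pairs $(\alpha_j,-\alpha_j)$,
$1\le j\le k$, where $\alpha_j=0$ is allowed, with at most one $0$ left over.
Replace each pair by $(\beta_j,-\beta_j)$, where
$|\beta_j-\alpha_j|<\varepsilon$ and the numbers
$0,1,\pm\beta_1,\dots,\pm\beta_k$ are all distinct.

These changes turn $L_0$ into a matrix $L_1$ with
$\|L_0-L_1\|<2\varepsilon$. The eigenvalue $1$ of $L_1$ has multiplicity $r$,
with the first $r$ basis vectors as eigenvectors, and all other eigenvalues
are simple. Hence $L_1$ is diagonalisable, and $L_1\oplus0$ is similar
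to~\eqref{eq:model}. Finally, $\|K-(L_1\oplus0)\|<3\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Necessity is Proposition~\ref{prop:nec}. For sufficiency, note that
$r:=\delta(1)$ is $0$ in (a), and that in (b) we may assume $r\ge0$ after
replacing $K$ by $-K$. Thus Proposition~\ref{prop:suff} applies. By
Lemma~\ref{lem:two} and the identity $I_r=I_r-0$, the
operator~\eqref{eq:model} lies in $\fE-\fE$, and it lies in $\fC_\fE$ when
$r=0$. Both sets are invariant under similarity, so the theorem follows.\qed

\begin{rem}
The proof shows that the approximating idempotents can be chosen to have
finite rank. Moreover, the proof of necessity in (a) uses only that
$T_n\sim-T_n$. Hence, for any set between $\fC_\fE$ and $\{T:T\sim-T\}$, the
compact operators in its closure are exactly the balanced ones; compare
\cite[Corollaries~3.6 and~4.8]{MRZ}.
\end{rem}

\begin{rem}\label{rem:compare}
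In~\cite{MRZ}, an arbitrary operator is called balanced when its spectrum, the
dimensions of its Riesz subspaces, and its semi-Fredholm domain and index are
symmetric under $z\mapsto-z$. For compact operators this agrees with
Definition~\ref{def:bal}. Indeed, the Fredholm condition is automatic, and
every relatively clopen subset of the spectrum, or else its complement, is a
finite set of non-zero eigenvalues.

Part (b) is phrased there in terms of the restriction $K_1$ of $K$ to its
Riesz subspace for $\{-1,1\}$, and the compression $K_4$ of $K$ to the
orthogonal complement. With the sign of $K$ chosen so that $\tr K_1\ge0$, the
conditions are that $K_4$ be balanced and that $\nul(K_1-I)\ge\tr K_1$. They
coincide with ours, because $\tr K_1=\delta(1)$, $\ker(K_1-I)=\ker(K-I)$, and,
by (F1), $K_4$ is balanced exactly when $\delta$ vanishes off $\{-1,0,1\}$.
For a matrix with this last property, $\delta(1)=\tr K$, which gives the
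finite-dimensional statements of~\cite{MRZ}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orthogonal projections}\label{sec:proj}

\subsection{}
In~\cite{MRZ}, the closures of $\fC_\fP$ and $\fP-\fP$ are obtained from the
descriptions of these sets by Li~\cite{Li} and Davis~\cite{Dav}, together with
the Weyl--von Neumann--Berg theorem. Here the spectral theorem will suffice.

For a self-adjoint operator $H$ and a Borel set $J\subseteq\mathbb R$, let
$d_H(J)$ be the rank of the spectral projection of $H$ for $J$. If a
continuous function $f$ is non-zero precisely on $J$, then
$d_H(J)=\rank f(H)$. The equivalence of (i) and (ii) below is a case of the
known rank criterion for approximate unitary equivalence~\cite{GP,Had}, and
(iii) is close to \cite[Lemma~5.5]{MRZ}. We include a proof which is valid in
every dimension.

\begin{lem}\label{lem:sa}
For $H=H^*\in\BH$, the following are equivalent.
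\begin{enumerate}
\item[(i)] $H\simeq_a-H$.
\item[(ii)] $d_H(J)=d_H(-J)$ for every open interval $J$.
\item[(iii)] $H$ is a limit of operators, each unitarily equivalent to a
direct sum of a zero operator and of matrices $\diag(t,-t)$ with
$0\le t\le\|H\|$, where summands may be absent.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d_H$.

(i) implies (ii). Let $f$ be continuous and non-zero precisely on $J$. If
$U_n^*HU_n\to-H$ with $U_n$ unitary, then $U_n^*f(H)U_n\to f(-H)$, so
$d(-J)\le d(J)$ by (F3). Now exchange $J$ and $-J$.

(ii) implies (iii). Call $t$ \emph{good} if $d([t,s))=d((-s,-t])$ for all
$s>t$. We claim that the good points are dense. Inside any given non-empty
open interval, choose a non-empty open subinterval $J$ for which the cardinal
$\kappa:=d(J)$ is least. If $\kappa$ is finite, then $\sigma(H)\cap J$ is
finite, and minimality forces $\kappa=0$. So $\kappa$ is zero or infinite. For
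$t\in J$ and $s>t$, minimality and (ii) give
\[
d(\{t\}),\ d(\{-t\})\ \le\ \kappa\ \le\ d((t,s))=d((-s,-t)).
\]
Adjoining the endpoints $t$ and $-t$ therefore changes neither of the last two
cardinals, and $t$ is good.

Given $\varepsilon>0$, choose good points $0<t_1<\dots<t_m$ with
$t_1<\varepsilon$, $t_{j+1}-t_j<\varepsilon$ and $t_m>\|H\|$. Let $g$ be the
odd function on $(-t_m,t_m)$ which equals $0$ on $[0,t_1)$ and $t_j$ on
$[t_j,t_{j+1})$. Then $\|g(H)-H\|\le\varepsilon$ and $\|g(H)\|\le\|H\|$. The
eigenspaces of $g(H)$ at $t_j$ and $-t_j$ have equal dimension, so $g(H)$ has
the required form.

(iii) implies (i). Each approximant $L$ satisfies $U^*LU=-L$ for some unitary
$U$, and then $\|U^*HU+H\|\le2\|H-L\|$.
\end{proof}

The next statement combines Theorems~5.7 and~5.11 of~\cite{MRZ}.

\begin{thm} \emph{\textbf{[Marcoux, Radjavi and Zhang.]}}
Let $T,H\in\BH$.
\begin{enumerate}
\item[(a)] $T\in\clos(\fC_\fP)$ if and only if $T^*=-T$, $\|T\|\le\frac12$
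and $T\simeq_aT^*$.
\item[(b)] $H\in\clos(\fP-\fP)$ if and only if $-I\le H\le I$ and the
restriction $H_1$ of $H$ to $\cN:=(\ker(H^2-I))^\perp$ satisfies
$H_1\simeq_a-H_1$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $P$ and $Q$ project $\mathbb C^2$ orthogonally onto
the lines through $(1,0)$ and $(\cos\theta,\sin\theta)$. The self-adjoint
matrices $P-Q$ and $i[P,Q]$ have eigenvalues $\pm\sin\theta$ and
$\pm\frac12\sin2\theta$ respectively. Thus $\diag(t,-t)$ lies in $\fP-\fP$ for
$0\le t\le1$, and in $i\fC_\fP$ for $0\le t\le\frac12$. Both classes are closed
under arbitrary direct sums. It remains to apply Lemma~\ref{lem:sa} to $iT$ in
(a) and to $H_1$ in (b), and to note that $H|_{\cN^\perp}$ is the difference of
its spectral projections at $1$ and $-1$.

\emph{Necessity in \textup{(a)}.} For $P,Q\in\fP$, the operator
$[P,Q]=[P-\frac12I,Q-\frac12I]$ is skew-adjoint, has norm at most $\frac12$,
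and is conjugated to its negative by the unitary $2P-I$. The first two
properties pass to a limit $T$. The third gives $T\simeq_a-T=T^*$, by the last
estimate in the proof of Lemma~\ref{lem:sa}.

\emph{Necessity in \textup{(b)}.} Let $H=\lim_nD_n$, where $D_n=P_n-Q_n$ and
$P_n,Q_n\in\fP$. Clearly $-I\le H\le I$. The contractions $S_n:=I-P_n-Q_n$
satisfy the classical identities
\[
S_nD_n=-D_nS_n,\qquad S_n^2=I-D_n^2
\]
(see~\cite{ASS}), as one checks by multiplying out. Hence
$S_nf(D_n)S_n=f(-D_n)(I-D_n^2)$ for every polynomial $f$, and so for every
continuous $f$. Since $f(\pm D_n)\to f(\pm H)$, we obtain
\[
\lim_nS_nf(H)S_n=f(-H)(I-H^2).
\]
Given an open interval $J$, take $f$ to be non-zero precisely on
$J\cap(-1,1)$. Then $f(H)$ has rank $d_{H_1}(J)$, and the right-hand side has
rank $d_{H_1}(-J)$. By (F3), $d_{H_1}(-J)\le d_{H_1}(J)$. Exchanging $J$ and
$-J$ gives equality, and Lemma~\ref{lem:sa} yields $H_1\simeq_a-H_1$.
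\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
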